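\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lpi}{\underline{\pi}}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\upi}{\overline{\pi}}
\DeclareMathOperator{\supp}{supp}

\title{Democratic Rewards and the Existence\\ of Algorithmic Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a community votes on the rewards attached to an algorithm's decisions, the designer can respond by changing the algorithm. Penn and Patty (2023) show that a pure equilibrium of this game delivers either the median voter's ideal level of compliance or no change in behavior. They give necessary conditions for the first outcome and note that pure equilibria may not exist. This paper gives necessary and sufficient conditions for both outcomes. It then shows that randomization does not restore existence: their model can have no mixed equilibrium, even with normal costs and their moral hazard designer. For arbitrary signals, and without log-concavity, it identifies exactly the designers for whom a one-sided limit on rewards guarantees an equilibrium. Without any limit, existence in this larger class of environments fails for an open set of designers.
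\end{abstract}

\section{Introduction}

Control over classification is often divided. A city council sets the fine for speeding, while an agency decides which camera readings produce a ticket. A legislature sets the penalty for fraud, while an auditor decides which files to flag. Each side can undo what the other does. A higher fine can be met with fewer tickets, and fewer tickets with a still higher fine.

\citet{PP23}, hereafter PP, model this as a game between the designer of a classifier and the median voter. Their central finding is that the voter chooses rewards that bring compliance to the same level under every classifier that responds to behavior. The designer's only alternative is a \emph{null} classifier, which gives nobody an incentive. This is a prediction about pure equilibria, and PP observe that there may be none. Two questions remain. Exactly when does each of the two outcomes arise? And when neither does, is there always an equilibrium in mixed strategies?

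I answer the first question completely for designers who strictly prefer correct decisions. If the median voter wants more compliance, she can obtain her ideal level in a pure equilibrium if and only if the designer's own taste for compliance reaches an explicit cutoff. A null equilibrium exists if and only if a null classifier is optimal against one explicit reward. These results also correct two of PP's nonexistence claims.

The answer to the second question is no. Suppose that one decision is \emph{safe}, in that the designer's payoff from it does not depend on behavior. Not issuing a ticket and not hiring an applicant are natural examples. Such a designer may want to use the data a little whatever the rewards are, but never enough to change behavior much. The voter then wants to scale the rewards up, and no randomization stops the escalation. This happens under all of PP's assumptions.

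I next ask which limits on rewards restore existence, allowing any signal and a much wider class of cost distributions. If rewards are bounded below but not above, an equilibrium is guaranteed unless the rewarded decision is safe and the designer's preferred decision depends on behavior. Every designer of that exceptional kind has an environment with no equilibrium. Finally, the lower bound cannot be dropped. Without it, existence can fail for designers arbitrarily close to accuracy maximization.

\subsection{Related Literature}

\paragraph{Political Economy.} PP's model builds on \citet{MR81}. The median voter result below applies the single-crossing argument of \citet{Rothstein91} and \citet{GS96}. The observation that larger penalties can lead an adjudicator to convict less often goes back at least to \citet{Andreoni91}.

\paragraph{Classification with Endogenous Behavior.} \citet{CL93} and \citet{Jung20} study rules that alter the behavior they classify. \citet{PP25} develop the designer's problem with binary signals. \citet{PP26a} characterize optimal rules for continuous signals, several behaviors and arbitrary linear objectives, holding the reward fixed. \citet{PP26b} treat the stakes as an instrument of fairness, chosen together with the classifier. The closest results I know of for the game between designer and voters are PP's Propositions 7 and 10--12 and their Remark 2. All such numbers refer to the arXiv version.

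\paragraph{Existence of Equilibrium.} A game with finitely many players, compact metric strategy sets and continuous payoffs has a mixed equilibrium \citep{Glicksberg52}. Without compactness this can fail, as in the game of naming the larger number \citep{Wald45}. The failure here is less direct, because each player has a best reply to every pure strategy of the other. \citet{KPS26} obtain existence for all bounded games by using finitely additive strategies. I use ordinary probability measures.

\section{The Model}

\subsection{Behavior and Classification}

Each member of a unit mass of individuals decides whether to comply, at a private cost $\gamma$ with distribution function $F$ and median $\mu$. A signal is drawn from a distribution $P_1$ if she complies and $P_0$ if she does not. The signal space is arbitrary. A \textbf{classifier} is a measurable map from signals to the probability of acceptance ($d=1$) rather than rejection ($d=0$).

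A classifier matters only through the pair $z=(p,q)$ of acceptance probabilities for compliers and noncompliers. The set $Z$ of feasible pairs is convex and compact, being a continuous linear image of a weak* compact convex set. It contains $(0,0)$, and it contains $(1,1)-z$ whenever it contains $z$. The \textbf{responsiveness} of $z$ is $\rho=p-q$, and $z$ is \textbf{null} if $\rho=0$.

Accepted individuals receive a reward $r$, financed by an equal tax on everyone. Rewards lie in a closed interval $\cR$ containing $0$. As in PP, $\cR=\R$ unless stated otherwise. Individuals observe $(z,r)$ and comply when $\gamma$ is at most the \textbf{incentive} $k=r\rho$. Compliance is therefore $F(k)$.

\subsection{Voter Preferences}

Everyone values aggregate compliance at rate $t$. Net of the tax, a complier expects to receive $k(1-F(k))$ and a noncomplier $-kF(k)$. A voter with cost $\gamma$ thus obtains
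\[
V_\gamma(k)=(k-\gamma)^++(t-k)F(k).
\]
Write $V=V_\mu$ for the median voter's payoff.

\begin{assumption}\label{A}
$F$ is continuous and strictly increasing on $\R$, with finite mean. For some $K>0$, $V$ is strictly increasing on $(-\infty,-K]$ and strictly decreasing on $[K,\infty)$.
\end{assumption}

The last condition says only that sufficiently extreme incentives are excessive. It implies that $V$ has a maximizer, which I call an \textbf{ideal incentive} and denote by $k^*$. Markov's inequality gives $0\le k^+-kF(k)\le E|\gamma|$, so each $V_\gamma$ is bounded. Its limits are $t-\gamma$ as $k\to\infty$ and $0$ as $k\to-\infty$.

\subsection{Designer Preferences}

Following PP's Table 1, the designer receives $A_1$ from an accepted complier, $A_0$ from a rejected complier, $B_1$ from a rejected noncomplier and $B_0$ from an accepted noncomplier. Put
\[
a=A_1-A_0,\qquad b=B_1-B_0,\qquad c_1=A_1-B_0,\qquad c_0=A_0-B_1,
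\]
so that $c_1-c_0=a+b$. When compliance is $\pi$, his payoff is
\[
u_z(\pi)=\pi(A_0+ap)+(1-\pi)(B_1-bq).
\]
Write $u_0$ and $u_1$ for the payoffs from rejecting and from accepting everyone. Their slopes are $c_0$ and $c_1$, so $c_d$ measures his taste for compliance under decision $d$. Decision $d$ is \textbf{safe} if $c_d=0$.

\subsection{Equilibrium}

\begin{definition}
An \textbf{equilibrium} is a Nash equilibrium $(\tau,\sigma)$, in Borel probability measures on $Z$ and $\cR$, of the game in which the designer chooses $z$ and receives $u_z(F(r\rho))$, while the median voter chooses $r$ and receives $V(r\rho)$. A \textbf{null equilibrium} is a pure equilibrium with a null classifier.
\end{definition}

The pure equilibria are those of PP's Definition 8. Payoffs are bounded and continuous, so every point in the support of an equilibrium strategy is a best reply.

Every reward is a best reply to a null classifier. Hence an equilibrium exists whenever a null classifier is a best reply to $r=0$. Moreover,
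\begin{equation}\label{E:null}
u_z(\pi)-u_{(q,q)}(\pi)=a\pi\rho,\qquad u_z(\pi)-u_{(p,p)}(\pi)=b(1-\pi)\rho .
\end{equation}
So $z$ can beat every null classifier at $r=0$ only if $a\rho>0$ and $b\rho>0$. Existence is therefore in question only when $ab>0$.

Two symmetries shorten the analysis. \emph{Relabeling} the decisions exchanges $A_1$ with $A_0$ and $B_1$ with $B_0$. It reverses the signs of $a,b,r,\rho$ and exchanges $c_0$ with $c_1$. \emph{Reflection} swaps the labels of both behaviors and decisions. It exchanges $A_j$ with $B_j$, reverses the signs of $\gamma,t,r$, replaces $\pi$ by $1-\pi$, and changes the voter's payoff by a constant. I allow $t<0$ so that reflection is available, but every counterexample can be taken to have $t\ge0$, as in PP.

\paragraph{The Baseline Model.} In the \textbf{baseline model}, $a,b>0$, the signal is binary and matches behavior with probability $\phi\in(\frac12,1]$, and $F$ has a positive log-concave density $f$. Then $F/f$ is nondecreasing and $(1-F)/f$ is nonincreasing \citep{BB05}. Assumption \ref{A} follows, because $V'/f$ equals $t-k-F/f$ below $\mu$ and $t-k+(1-F)/f$ above $\mu$.

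Let $x_s$ be the probability of acceptance after signal $s$. Then $\rho=(2\phi-1)(x_1-x_0)$ and $u_z=u_0+x_0g_0+x_1g_1$, where
\[
g_0(\pi)=a(1-\phi)\pi-b\phi(1-\pi),\qquad g_1(\pi)=a\phi\pi-b(1-\phi)(1-\pi).
\]
Let $\alpha_s>0$ be the slope of $g_s$. Let $\upi$ and $\lpi$ be the zeros of $g_0$ and $g_1$, and let $\hpi=b/(a+b)$. Then $\lpi<\hpi<\upi$ and
\[
u_1(\pi)-u_0(\pi)=g_0(\pi)+g_1(\pi)=(a+b)(\pi-\hpi).
\]
With compliance held fixed, the signal is useful exactly when $\lpi<\pi<\upi$.

\section{Democratic Rewards in Pure Strategies}

\subsection{The Median Voter}

A reward is a \emph{Condorcet winner} if no other reward is strictly preferred by more than half of the population. PP's median voter theorem and their invariance of compliance need neither binary signals nor log-concavity.

\begin{proposition}\label{P:median}
Against any lottery over classifiers in which $\rho$ does not take both signs, the Condorcet winners are exactly the median voter's best replies. In particular, against a non-null classifier they are the rewards $k^*/\rho$ with $k^*$ ideal, and compliance is $F(k^*)$ whatever the classifier and the signal.
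\end{proposition}

The proofs are collected in the Appendix.

\subsection{Non-Null Equilibria}

The rest of this section concerns the baseline model. Describe a reward $r\ne0$ by its size $S=(2\phi-1)|r|$ and an index $s$, equal to $0$ if $r>0$ and $1$ if $r<0$. Define
\[
\psi_s(k)=\alpha_sk+\frac{g_s(F(k))}{f(k)} .
\]
This is a nonnegative combination of the two virtual values \citep{Myerson81} that PP use for the voter's problem, and it is strictly increasing. For $\ell\ge0$, say that \textbf{test $T_s(S,\ell)$} is passed if
\[
S(a+b)\bigl(\hpi-F(k)\bigr)\le\int_k^\ell\bigl(Sc_1-\psi_s(y)\bigr)\,dF(y)\qquad\text{for all }k\in[-S,0].
\]
The test checks that the designer would not rather discourage compliance than provide the incentive $\ell$.

Fix an ideal incentive $k^*>0$, and let $D_s(k)=\int_k^{k^*}(\psi_s(k^*)-\psi_s(y))\,dF(y)$. Let $\bar S_s$ be the largest $S$ such that $S(a+b)(\hpi-F(k))\le D_s(k)$ on $[-S,0]$. Define
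\[
\hat c_s=\frac{\psi_s(k^*)}{k^*}+\max_{-k^*\le k\le0}\frac{\bigl[k^*(a+b)(\hpi-F(k))-D_s(k)\bigr]^+}{k^*\,(F(k^*)-F(k))},
\]
\[
c_s^*=\begin{cases}\psi_s(k^*)/\bar S_s&\text{if }\psi_s(k^*)>0\text{ and }\bar S_s>k^*,\\ \hat c_s&\text{otherwise.}\end{cases}
\]
These cutoffs depend on the designer only through $a$ and $b$.

\begin{proposition}\label{P:nonnull}
In the baseline model, let $k^*>0$ be ideal.
\begin{enumerate}
\item[(i)] A classifier and a reward form a pure equilibrium with incentive $k^*$ if and only if
\begin{itemize}
\item $S\ge k^*$, $x_{1-s}=1$ and $x_s=1-k^*/S$;
\item $Sc_1\ge\psi_s(k^*)$, with equality if $S>k^*$; and
\item $T_s(S,k^*)$ is passed.
\end{itemize}
\item[(ii)] Such an equilibrium with index $s$ exists if and only if $c_1\ge c_s^*$.
\end{enumerate}
\end{proposition}

Reflection covers $k^*<0$. If $0$ is ideal, then $r=0$ and any best reply to it form an equilibrium. Thus, in a pure equilibrium, the designer's taste for compliance cannot affect the level that a non-null classifier induces, but it determines by a single cutoff whether that level can arise.

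\subsection{Null Equilibria}

Voters facing a null classifier are indifferent among rewards. They may therefore keep a nonzero reward in place, and that reward can deter the designer from using the signal.

\begin{proposition}\label{P:null}
In the baseline model, a null equilibrium exists if $F(0)\notin(\lpi,\upi)$. If $\hpi\le F(0)<\upi$, one exists if and only if either
\begin{enumerate}
\item[(i)] $c_1<0$ and $T_0(\psi_0(0)/c_1,\,0)$ is passed, or
\item[(ii)] $c_1>0$ and $T_1(\min\{\psi_1(0)/c_1,\,S^\circ\},\,0)$ is passed.
\end{enumerate}
Here $S^\circ=\alpha_1F^{-1}(\lpi)/c_0$ if $c_0<0$ and $\phi<1$, and $S^\circ=\infty$ otherwise.
\end{proposition}

The first sentence is due to PP, and reflection covers $\lpi<F(0)<\hpi$. Together with \eqref{E:null} and relabeling, Propositions \ref{P:nonnull} and \ref{P:null} decide the existence of a pure equilibrium in PP's model for every designer.

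\begin{corollary}\label{C:bounded}
In the baseline model, fix $F,t,\phi,a,b$ with $F(0)\ne\hpi$. The set of values of $c_1$ for which there is no pure equilibrium is bounded.
\end{corollary}

A sufficiently intense conflict over compliance therefore produces a null equilibrium rather than a cycle.

\begin{remark}\normalfont
Two statements in PP need qualification. Their Proposition 10 excludes null equilibria when $k^*\ne0$ and $F(0)\in(\lpi,\upi)$, but its proof considers only $r=0$. Take standard normal costs, $\phi=\frac34$ and $(A_1,A_0,B_1,B_0)=(2,0,4,3)$. Then $\hpi=\frac13<F(0)<\upi=\frac35$, $c_1=-1$ and $S=\psi_0(0)/c_1\approx0.31$. Since $F(-S)>\hpi$, the test is passed, and accepting everyone is an equilibrium with $r\approx0.63$.

Their Proposition 12 excludes non-null equilibria when $k^*>0$ and $A_1=B_0$. But if $\psi_0(k^*)<0$ and $F(-k^*)\ge\hpi$, then $c_0^*<0$, and following the signal is an equilibrium. This occurs for the costs, signal and designer of Section \ref{S:example} when $t$ is slightly above $F(0)/f(0)$, so that $k^*$ is small and positive.
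\end{remark}

\section{Democratic Rewards in Mixed Strategies}

\subsection{An Example: Ticketing Without Equilibrium}\label{S:example}

Let costs be $\mathrm{Normal}(1,1)$, let $\phi=\frac34$ and $t=10$, and read rejection as a ticket. Relative to issuing no ticket, the designer gains $1$ from ticketing an offender and loses $9$ from ticketing a complier:
\begin{center}
\begin{tabular}{|c||c|c|}\hline
&No ticket ($d=1$)&Ticket ($d=0$)\\\hline\hline
Complier&$A_1=9$&$A_0=0$\\\hline
Noncomplier&$B_0=9$&$B_1=10$\\\hline
\end{tabular}
\end{center}
Here $\hpi=0.1$, $F(0)\approx0.16$ and $\upi=0.25$. Against any lottery over rewards, the designer beats every null classifier by ticketing a tiny fraction of bad signals. He can profit from tickets only if expected compliance stays below $0.25$. So all his best replies are non-null and keep expected compliance below $0.25$ (Lemma \ref{L:safe} in the Appendix).

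In an equilibrium, the voter would therefore choose with positive probability a reward at which expected compliance is below $0.25$. At that reward, each voter with $\gamma\in[0,2]$ obtains at most $2.5+E|\gamma|\le2.5+\sqrt2<4$. One sign of $\rho$ has probability at least one half. As $r$ tends to infinity with that sign, these voters' payoffs converge uniformly to limits of at least $(10-\gamma)/2\ge4$. They include the median and make up $68\%$ of the population. So there is no equilibrium, and there would still be none if rewards were required to be Condorcet winners instead.

\subsection{Safe Decisions}

The example uses a low value of $F(0)$ and a strong taste for compliance. Neither is needed in general.

\begin{proposition}\label{P:nonexist}
Consider the baseline model, and fix $\xi\in(0,\frac14)$.
\begin{enumerate}
\item[(i)] For every $F$ and every sufficiently large $t$ there is $\varepsilon>0$ such that no equilibrium, pure or mixed, exists when
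\[
A_1=B_0,\qquad \hpi\le F(0)-4\xi,\qquad F(0)<\upi\le F(0)+\varepsilon .
\]
\item[(ii)] If $f$ is symmetric about $\mu$ and $t<F(0)/f(0)\le\mu$, there is $\varepsilon>0$ such that no equilibrium exists when
\[
A_0=B_1,\qquad \hpi\ge F(0)+4\xi,\qquad F(0)-\varepsilon\le\lpi<F(0).
\]
\end{enumerate}
In each case $\varepsilon$ depends only on $F,t,\xi$. Part (i) holds for every $\cR\supseteq[0,\infty)$, and part (ii) for every $\cR\supseteq(-\infty,0]$.
\end{proposition}

For these designers, equilibrium disappears altogether as soon as the signal becomes precise enough to be useful. Part (ii) applies to PP's moral hazard designer, who has $A_1=1$, $A_0=B_1=w$ and $B_0=0$. Take their electorate with $\mathrm{Normal}(1,1)$ costs, $t=0.5$ and $\phi=\frac34$. Then $F(0)/f(0)\approx0.66$, $\hpi=w$ and $\lpi=w/(3-2w)$. A null equilibrium exists for $w\ge w_0=3F(0)/(1+2F(0))\approx0.361$. For all $w$ in an interval just below $w_0$ there is no equilibrium of any kind.

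Proposition \ref{P:nonexist} and Glicksberg's theorem give the following.

\begin{corollary}
An interval $\cR$ guarantees an equilibrium throughout the baseline model if and only if it is bounded.
\end{corollary}

\subsection{One-Sided Limits on Rewards}

For almost every designer a bound on one side is enough, such as a rule that acceptance may not be punished. An \emph{environment} is a signal structure together with a pair $(F,t)$ satisfying Assumption \ref{A}.

\begin{proposition}\label{P:exist}
Fix the designer's payoffs and $M\ge0$. With $\cR=[-M,\infty)$, an equilibrium exists in every environment if and only if
\[
ab\le0\quad\text{or}\quad A_1\ne B_0 .
\]
With $\cR=(-\infty,M]$, the condition is $ab\le0$ or $A_0\ne B_1$. When the condition fails, there is a counterexample with normal costs, a binary signal and $t\ge0$.
\end{proposition}

If rewards are very large with nonnegligible probability, a designer who cares about compliance can move it in his preferred direction at almost no loss of accuracy. He then supplies stronger incentives than the voter wants, and she lowers the reward. This stops the escalation.

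When both players favor compliance, the limit does not bind.

\begin{corollary}\label{C:aligned}
Let $\cR=\R$, $a,b>0$ and $c_0\ge0$. In every environment with $V(k)\le V(0)$ for all $k\le0$, there is an equilibrium in which every reward used is a Condorcet winner.
\end{corollary}

\subsection{Unlimited Rewards}

When large rewards of both signs are possible, they can offset each other, and the designer may no longer want strong incentives. Nonexistence then needs no safe decision.

\begin{proposition}\label{P:robust}
Let $\cR=\R$. For every designer with $a>b>0$ and $A_1>B_1$, there is an environment with a binary signal, a unimodal cost density and $t>0$ in which no equilibrium exists.
\end{proposition}

This open set of designers contains $(A_1,A_0,B_1,B_0)=(1,0,w,0)$ for every $w\in(0,1)$. It thus includes the designer of PP's last example, who has $w=0.9$. By Proposition \ref{P:exist}, any lower bound on rewards restores existence in these environments.

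\section{Conclusion}

Voting over the stakes of classification pins down compliance whenever voters and the designer settle on a non-null classifier. Whether they can settle at all depends on the designer's objectives and on the range of stakes that voters may choose.

\paragraph{Summary.} In PP's model, the voter's ideal level of compliance is a pure equilibrium outcome exactly when the designer's taste passes a cutoff, and the null outcome is one exactly when a single test is passed. Outside these cases even mixed equilibria can fail to exist. A one-sided limit on rewards repairs this for all designers but an exactly identified family.

\paragraph{Future Directions.} One case remains open. The density in Proposition \ref{P:robust} is not log-concave. I have neither proved nor disproved that a mixed equilibrium always exists when rewards are unlimited, costs are log-concave and neither decision is safe. In addition, if the designer mixes between positively and negatively responsive classifiers, Proposition \ref{P:median} does not apply. The equilibria of Proposition \ref{P:exist} then rest on the median voter's authority, as in PP's definition, and it would be useful to study them under explicit electoral competition.

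\appendix
\section{Proofs}

Throughout, let $G(k)=F(k)-F(0)$ and $v(k)=V(k)-V(0)$. Given strategies $\sigma$ and $\tau$, let
\[
\Pi(\rho)=\int F(r\rho)\,d\sigma(r),\qquad W(r)=\int v(r\rho)\,d\tau(z).
\]
The designer maximizes $u_z(\Pi(\rho))$ and the voter maximizes $W(r)$.

\subsection{Pure Equilibria}

\begin{proof}[\textbf{Proof of Proposition \ref{P:median}}]
For $k'\ge k$, the difference $V_\gamma(k')-V_\gamma(k)$ is $1$-Lipschitz and nonincreasing in $\gamma$. If $\rho$ does not take both signs, the expected gain from replacing $r$ by $r'$ is therefore continuous and monotone in $\gamma$. If it is nonpositive at $\mu$, it is nonpositive for at least half the population. If it is positive at $\mu$, it is positive on a half-line with $\mu$ in its interior, and hence for more than half. For a non-null classifier, $r\rho$ ranges over $\R$, which gives the last claim.
\end{proof}

\begin{lemma}\label{L:br}
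In the baseline model, fix $r\ne0$. A best reply with incentive $\ell>0$ has $\ell\le S$, $x_{1-s}=1$ and $x_s=1-\ell/S$. For $\ell\in[0,S]$, this classifier is a best reply if and only if $T_s(S,\ell)$ is passed, $Sc_1\ge\psi_s(\ell)$ when $\ell>0$, and $Sc_1\le\psi_s(\ell)$ when $\ell<S$.
\end{lemma}

\begin{proof}
Put $j=1-s$, so that $k=S(x_j-x_s)$. The derivative of the designer's payoff in $x_j$ is
\[
g_j(F(k))+Sf(k)(c_0+\alpha_jx_j+\alpha_sx_s)=f(k)\bigl[\psi_j(k)+S(c_0+(a+b)x_s)\bigr].
\]
The bracket is strictly increasing in $x_j$, so a best reply has $x_j\in\{0,1\}$, as in PP's Proposition 4. Define
\[
J(k)=Su_1(F(k))-kg_s(F(k)),\qquad\text{so that}\qquad J'=(Sc_1-\psi_s)f .
\]
On the edge $x_j=1$, the incentive ranges over $[0,S]$ and the payoff is $J(k)/S$. On the edge $x_j=0$, it ranges over $[-S,0]$ and the payoff is $J(k)/S+(a+b)(\hpi-F(k))$. Since $\psi_s$ is increasing, the two inequalities say that $\ell$ is optimal on the first edge. The test says that nothing on the second edge is better.
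\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:nonnull}}]
The voter is best replying when $r\rho=k^*$, so (i) is Lemma \ref{L:br}.

For (ii), note that $D_s$ is continuous and $D_s(k)\ge D_s(0)>0$ for $k\le0$. The condition defining $\bar S_s$ therefore holds for small $S$ and is preserved under decreases in $S$ and under limits. It fails for large $S$, as one sees by fixing $k<0$ with $F(k)<\hpi$. So it holds exactly on an interval $(0,\bar S_s]$.

The right side of $T_s(S,k^*)$ equals
\[
D_s(k)+(Sc_1-\psi_s(k^*))(F(k^*)-F(k)).
\]
By (i), $S=k^*$ gives an equilibrium if and only if $c_1\ge\hat c_s$. A size $S>k^*$ gives one if and only if $S\le\bar S_s$ and $c_1=\psi_s(k^*)/S$. The latter case requires $\bar S_s>k^*$, and then $\hat c_s=\psi_s(k^*)/k^*$. If $\psi_s(k^*)>0$, it adds the values $c_1\in[\psi_s(k^*)/\bar S_s,\hat c_s)$. If $\psi_s(k^*)\le0$, it adds none, since $\psi_s(k^*)/S\ge\hat c_s$.
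\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:null}}]
If $F(0)\notin(\lpi,\upi)$, then $g_0$ and $g_1$ have the same weak sign at $F(0)$, so a null classifier is a best reply to $r=0$.

Let $\hpi\le F(0)<\upi$. Accepting everyone is then a best null classifier, and following the signal is strictly better at $r=0$. By Lemma \ref{L:br}, a null equilibrium exists if and only if some $(s,S)$ satisfies $Sc_1\le\psi_s(0)$ and passes $T_s(S,0)$. Note that $\psi_0(0)<0<\psi_1(0)$.

Let $\pi_s$ be the zero of $g_s$. The best payoff on the edge $x_{1-s}=0$ is $u_0(\pi_s)+Q_s(S)$, where
\[
Q_s(S)=\max_{0\le\lambda\le1}(c_0+\alpha_s\lambda)\bigl(F(-S\lambda)-\pi_s\bigr).
\]
The test says that this payoff is at most $u_1(F(0))$. It therefore suffices to apply it at an admissible $S$ that minimizes $Q_s$.

For $s=0$, admissibility means $c_1<0$ and $S\ge\psi_0(0)/c_1$. Then $c_0+\alpha_0\lambda<0$ for all $\lambda\le1$, so $Q_0$ is nondecreasing. This gives (i).

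For $s=1$, first suppose $c_0+\alpha_1\le0$, which is the case whenever $c_1\le0$. The payoff $u_0+g_1$ from following the signal is then nonincreasing in compliance, and following the signal lowers compliance when $r<0$. So the test fails for every $S$.

Now suppose $c_0+\alpha_1>0$. Then $c_1>0$, and admissibility means $S\le\psi_1(0)/c_1$. If $c_0\ge0$, then $Q_1$ is nonincreasing. If $c_0<0$, put $\lambda_0=-c_0/\alpha_1\in(0,1)$. Taking $\lambda=\lambda_0$ shows that $Q_1\ge0$. For $S\le S^\circ$ we have $F(-S\lambda_0)\ge\lpi$, so the terms with $\lambda\le\lambda_0$ are nonpositive. The remaining terms are nonincreasing in $S$, and hence so is $Q_1$ on this range. If $S^\circ$ is finite, all terms are nonpositive there, so $Q_1(S^\circ)=0$ is the global minimum. This gives (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:bounded}}]
By Proposition \ref{P:null} and reflection, assume $\hpi<F(0)<\upi$. Take $s=0$ if $c_1<0$ and $s=1$ if $c_1>0$, and let $S=\psi_s(0)/c_1$. For large $|c_1|$ we have $F(-S)\ge\hpi$. The left side of $T_s(S,0)$ is then nonpositive and the right side nonnegative. Lemma \ref{L:br} gives a null equilibrium.
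\end{proof}

\subsection{Nonexistence with a Safe Decision}

\begin{lemma}\label{L:safe}
In the baseline model, let $A_1=B_0$ and $\hpi\le F(0)<\upi$. Against any $\sigma$, every best reply has $\rho\ne0$ and $\Pi(\rho)<\upi$. If $\rho<0$, then $\Pi(\rho)<\hpi$.
\end{lemma}

\begin{proof}
Here
\[
u_z(\pi)-A_1=-(1-x_0)g_0(\pi)-(1-x_1)g_1(\pi)=b(1-\pi)(1-q)-a\pi(1-p).
\]
Take $x_1=1$ and let $x_0\uparrow1$. By bounded convergence $\Pi(\rho)\to F(0)<\upi$, so this expression is eventually positive. It is therefore positive at every best reply, and its first form gives $\Pi(\rho)<\upi$. If $\rho\le0$, its second form is at most $(1-p)(a+b)(\hpi-\pi)$, so $\Pi(\rho)<\hpi$. This excludes $\rho=0$.
\end{proof}

\begin{lemma}\label{L:race}
In the baseline model, fix $F$, $t$ and $\xi\in(0,\frac14)$. Suppose that for some $\kappa,\nu,k_1>0$,
\begin{equation}\label{E:support}
v\le\kappa(G+\xi G^+)\ \text{ on }\R,\qquad v(k)\ge\nu k\ \text{ on }[0,k_1].
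\end{equation}
Then there is $\varepsilon>0$ such that no equilibrium exists when $\cR\supseteq[0,\infty)$, $A_1=B_0$, $\hpi\le F(0)-4\xi$ and $F(0)<\upi\le F(0)+\varepsilon$.
\end{lemma}

\begin{proof}
\emph{Step 1: a random increase in the reward.} For $\theta\in(0,\frac12]$ and $\Lambda>1$ define
\[
H(k)=\theta\int_1^\Lambda v(yk)\,y^{-2}\,dy .
\]
Let $B=\sup|v|$, so that $H\ge-\theta B$. For $k>0$ the integrand can be negative only if $y>k_1/k$, so $H(k)\ge-\theta B\min\{1,k/k_1\}$. For $0<k\le k_2=k_1/\Lambda$ we have $H(k)\ge\theta\nu k\log\Lambda$.

On $k\ge0$, $G(k)$ lies between positive multiples of $\min\{k,1\}$ and of $k$. Choosing $\theta$ small and then $\Lambda$ large therefore gives
\[
H>-\kappa\xi\ \text{ on }\R,\qquad H\ge-\tfrac12\kappa\xi G\ \text{ on }(0,\infty),\qquad H>2\kappa G\ \text{ on }(0,k_2].
\]
Set $\varepsilon=\xi G(k_2)/2$. For $k>k_2$ we have $\varepsilon-\xi G(k)<-\xi G(k)/2$. Hence
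\begin{equation}\label{E:H}
H(k)>\kappa\min\{2G(k),\ \varepsilon-\xi G(k)\}\qquad\text{for all }k>0 .
\end{equation}

\emph{Step 2: removing the largest rewards.} Suppose $(\tau,\sigma)$ is an equilibrium. By Lemma \ref{L:safe}, every classifier in $\supp\tau$ is non-null, and $\int G(r\rho)\,d\sigma$ is less than $\varepsilon$ if $\rho>0$ and less than $-4\xi$ if $\rho<0$.

Write $\sigma=\sigma'+\sigma''$ as follows. If $\sigma(r>0)\le2\xi$, let $R=0$ and let $\sigma''$ be the restriction of $\sigma$ to $r>0$. Otherwise, splitting an atom if necessary, choose $R>0$ so that $\sigma'$ is carried by $r\le R$, while $\sigma''$ is carried by $r\ge R$ and has mass $2\xi$. Let $\Delta(\rho)=\int v(r\rho)\,d\sigma'$.

Consider a classifier in $\supp\tau$. If $\rho<0$, then $\int G(r\rho)\,d\sigma'\le-2\xi$, and \eqref{E:support} gives $\Delta(\rho)\le-\kappa\xi$. If $\rho>0$, then $\int G^+(r\rho)\,d\sigma'\le G(R\rho)$ and $\int G(r\rho)\,d\sigma'\le\varepsilon-2\xi G(R\rho)$, so
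\begin{equation}\label{E:Delta}
\Delta(\rho)\le\kappa\min\{2G(R\rho),\ \varepsilon-\xi G(R\rho)\}.
\end{equation}

\emph{Step 3: the contradiction.} Let $W^*=\max W\ge W(0)=0$. The measure $\sigma'$ has mass above $\frac12$ and is carried by best replies, so $\int\Delta\,d\tau\ge W^*/2$. If $R>0$, then \eqref{E:H}, \eqref{E:Delta} and $H>-\kappa\xi$ give $\Delta(\rho)<H(R\rho)$ on $\supp\tau$. Thus
\[
\frac{W^*}{2}<\int H(R\rho)\,d\tau=\theta\int_1^\Lambda W(yR)\,y^{-2}\,dy\le\frac{W^*}{2},
\]
which is impossible. If $R=0$, then $\Delta\le0$ on $\supp\tau$, strictly where $\rho<0$. So $W^*=0$ and $\rho>0$ almost surely. But then $W(k_1)>0$ by \eqref{E:support}, again a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:nonexist}}]
(i) Write $v=tG+e$. The function $e$ does not depend on $t$, is bounded and locally Lipschitz, and vanishes at $0$. Since $|G(k)|$ is at least a positive multiple of $\min\{|k|,1\}$, we have $|e|\le C|G|$ for some $C$. Then \eqref{E:support} holds with $\kappa=t-C$ once $t>C$ and $t+C\le(1+\xi)(t-C)$. Apply Lemma \ref{L:race}.

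(ii) Let $t'=F(0)/f(0)$, and let $\tilde V$ be the median's payoff with $t'$ in place of $t$. Below $\mu$ we have $\tilde V'=(t'-k-F/f)f$, so $0$ maximizes $\tilde V$ on $(-\infty,\mu]$. For $k\le\mu$, symmetry gives
\[
\tilde V(2\mu-k)=\tilde V(k)+(\mu-t')(2F(k)-1)\le\tilde V(k).
\]
So $0$ is a global maximizer, which means that $v\le-(t'-t)G$. Also $v'(0)=(t-t')f(0)<0$. Reflection replaces $v(k)$ by $v(-k)$, $G(k)$ by $-G(-k)$, and $F(0),\hpi,\upi$ by $1-F(0),1-\hpi,1-\lpi$. The reflected game satisfies the hypotheses of Lemma \ref{L:race} with $\kappa=t'-t$.
\end{proof}

\subsection{Existence}

\begin{proof}[\textbf{Proof of Proposition \ref{P:exist}}]
By relabeling, it suffices to treat $\cR=[-M,\infty)$.

\emph{Necessity.} Let $A_1=B_0$. If $a,b>0$, choose normal costs with $F(0)>\hpi$, put $4\xi=F(0)-\hpi$, and take $t$ large. As $\phi$ ranges over $(\frac12,1)$, $\upi$ ranges over $(\hpi,1)$, so Proposition \ref{P:nonexist}(i) applies for some $\phi$. If $a,b<0$, relabel to obtain $a,b>0$, $A_0=B_1$ and $\cR=(-\infty,M]$. Take $t=0$ and $\mathrm{Normal}(\mu,1)$ costs, with $\mu$ so large that $F(0)<\hpi$ and $F(0)/f(0)\le\mu$. Since $\lpi$ ranges over $(0,\hpi)$, Proposition \ref{P:nonexist}(ii) applies for some $\phi$.

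\emph{Sufficiency.} We may assume that some $z^\circ$ satisfies
\begin{equation}\label{E:useful}
u_{z^\circ}(F(0))>\max\{u_0(F(0)),u_1(F(0))\},
\end{equation}
since otherwise a null equilibrium exists. By \eqref{E:null}, its responsiveness $\rho^\circ$ has the same strict sign as $a$ and $b$. So $ab>0$, and $c_1\ne0$ by hypothesis.

By Glicksberg's theorem, the game with rewards in $[-M,n]$ has an equilibrium $(\tau_n,\sigma_n)$. Pass to a subsequence along which $\tau_n\to\tau$ weakly on $Z$, $\sigma_n\to\sigma$ weakly on the compact interval $[-M,\infty]$, and the designer's payoffs converge to some $U^*$. Let $m=\sigma(\{\infty\})$. If $m=0$, then $\sigma_n\to\sigma$ weakly on $\cR$. Payoffs are bounded and continuous, so the equilibrium inequalities pass to the limit and $(\tau,\sigma)$ is an equilibrium. It remains to rule out $m>0$.

Suppose $m>0$. For $\rho\ne0$ the map $r\mapsto F(r\rho)$ extends continuously to $r=\infty$. Defining $\Pi$ with this extension, we have
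\begin{equation}\label{E:limit}
U^*\ge u_z(\Pi(\rho))\qquad\text{for every non-null }z .
\end{equation}
As $\rho\to0$ from above or from below, $\Pi(\rho)$ tends respectively to
\[
\pi^+=(1-m)F(0)+m\qquad\text{or}\qquad\pi^-=(1-m)F(0).
\]
Mixing $(0,0)$ or $(1,1)$ with a vanishing amount of $z^\circ$ or $(1,1)-z^\circ$ in \eqref{E:limit} gives
\begin{equation}\label{E:ends}
U^*\ge\max\{u_d(\pi^-),u_d(\pi^+)\}\qquad\text{for }d=0,1 .
\end{equation}

Let $r_n=\max\supp\sigma_n$. Since $m>0$, $r_n\to\infty$. Some $z_n\in\supp\tau_n$ has $r_n|\rho_n|\le2K$, for otherwise Assumption \ref{A} would make $r_n/2$ strictly better than $r_n$. Along a further subsequence, $z_n$ converges to a null classifier $(q,q)$ and $\int F(r\rho_n)\,d\sigma_n$ converges to some $\pi^\circ$. The integrand tends to $F(0)$ uniformly on bounded sets, and it lies in $[F(-2K),F(2K)]$ for $0\le r\le r_n$. Hence
\[
\pi^-<(1-m)F(0)+mF(-2K)\le\pi^\circ\le(1-m)F(0)+mF(2K)<\pi^+ .
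\]
Each $z_n$ is a best reply, so $U^*=(1-q)u_0(\pi^\circ)+qu_1(\pi^\circ)$. Thus $u_d(\pi^\circ)\ge U^*$ for some $d$. By \eqref{E:ends}, the affine function $u_d$ is constant and equal to $U^*$. Since $c_1\ne0$, we must have $d=0$ and $U^*=A_0=B_1$.

Now $u_z(\pi)-U^*=a\pi p-b(1-\pi)q$ is linear in $z$. If $a,b>0$, it is nondecreasing in $\pi$, and $\Pi(\theta\rho^\circ)\to\pi^+>F(0)$ as $\theta\downarrow0$. If $a,b<0$, it is nonincreasing in $\pi$, and $\Pi(\theta\rho^\circ)\to\pi^-<F(0)$. In both cases, for small $\theta>0$,
\[
u_{\theta z^\circ}(\Pi(\theta\rho^\circ))-U^*\ge\theta\bigl(u_{z^\circ}(F(0))-U^*\bigr)>0
\]
by \eqref{E:useful}. This contradicts \eqref{E:limit}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:aligned}}]
We may assume \eqref{E:useful}, with $\rho^\circ>0$. Since $c_1=c_0+a+b>0$, there is an equilibrium with rewards restricted to $[0,\infty)$. Every $u_z$ is nondecreasing, its slope being $c_0+ap+bq$. So a classifier with $\rho\le0$ earns at most $u_z(F(0))\le u_{(q,q)}(F(0))$, while $z^\circ$ earns at least $u_{z^\circ}(F(0))$, which is more. Hence $\rho>0$ on $\supp\tau$, and no negative reward is better for the voter than $r=0$. The profile is thus an equilibrium for $\cR=\R$, and Proposition \ref{P:median} applies.
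\end{proof}

\subsection{Nonexistence for an Open Set of Designers}

\begin{proof}[\textbf{Proof of Proposition \ref{P:robust}}]
Here $c_1=A_1-B_1+b>0$ and $\hpi<\frac12$. Put $\omega=a/b=(1-\hpi)/\hpi>1$ and fix $\pi'\in(\hpi,\frac12)$. I use the notation of the baseline model for the signal, and regard $u_1$ as an affine function on $\R$.

\emph{The signal.} On $[\hpi,\pi']$ we have $u_0(\pi)\le u_1(\pi)<u_1(\frac12)$. On $[0,\hpi)$ we have $u_1(\pi)<u_0(\pi)<u_1(1-\omega\pi)$, because $u_1(1-\omega\pi)-u_0(\pi)$ is affine, equals $A_1-B_1$ at $0$ and vanishes at $\hpi$. By \eqref{E:null} and compactness, we can fix $\phi>\frac12$ and $\delta>0$ such that $\upi<\pi'$ and
\begin{equation}\label{E:gap}
u_z(\pi)+2\delta\le\max\{u_1(\tfrac12),\,u_1(1-\omega\pi)\}\qquad\text{for all }z\in Z,\ \pi\in[0,\pi'].
\end{equation}
For $0<|\rho|\le2\phi-1$, put $\lambda=|\rho|/(2\phi-1)$, with $s=0$ if $\rho>0$ and $s=1$ if $\rho<0$. Let $z(\rho)$ be the classifier with $x_{1-s}=1$ and $x_s=1-\lambda$. It has responsiveness $\rho$, and its payoff $u_1-\lambda g_s$ has slope $c_1-\lambda\alpha_s$.

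\emph{The electorate.} Let $t\ge8$ be large, put $L=t^2$, and define
\[
F(k)=\begin{cases}\hpi\,(1+|k|/L)^{-2}&k\le0,\\ 1-(1-\hpi)e^{-k}&k\ge0.\end{cases}
\]
The density is unimodal, the mean is finite, $F(0)=\hpi$ and $0<\mu<1$. Applying $(1+x/L)^2\le e^{2x/L}$ separately for each sign of $k$ gives $G(-\theta k)\ge-\omega G(k)$ for $\theta\in[2/L,1]$. Hence, for any $\sigma$,
\begin{equation}\label{E:flip}
\Pi(-\theta\rho)\ge\hpi-\omega(\Pi(\rho)-\hpi)=1-\omega\Pi(\rho)\qquad\text{for }\theta\in[2/L,1].
\end{equation}

On $(0,\mu)$ we have $v'=(t-k)f-F$ and $F\le f$. On $[\mu,\infty)$ we have $v'=(t+1-k)f$, taking the right derivative at $\mu$. For $x>0$,
\[
\frac{d}{dx}v(-x)=\hpi\,(1+x/L)^{-3}\bigl(1-(2t+x)/L\bigr),
\]
which lies in $[\hpi/14,\hpi]$ when $x\le L/2$. These formulas, with $v(\infty)=t(1-\hpi)-\mu>0$, give Assumption \ref{A} and the following facts.
\begin{enumerate}
\item[(V1)] $v$ is strictly increasing in $|k|$ on $[-t,0]$ and on $[0,t]$.
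\item[(V2)] $0\le v(k)\le t+1$ for $k\ge0$, and $v(k)\ge\hpi|k|/14$ for $-L/2\le k\le0$.
\item[(V3)] $kv'(k)\ge-1$ for $k>0$, and $v(k)\le50\,kv'(k)$ for $0<|k|\le3$.
\end{enumerate}
For (V3), use $k^2e^{-k}\le1$, and note that $v'/(1-\hpi)$ lies between $(t-4)e^{-3}$ and $t+1$ on $(0,3]$.

Suppose that $(\tau,\sigma)$ is an equilibrium, with designer payoff $U^*$. How large $t$ must be in what follows depends only on the designer, $\pi'$, $\phi$ and $\delta$.

\emph{Step 1: no null classifier is used.} Every null classifier earns $u_1(\hpi)$. Let $g=g_1(\hpi)=-g_0(\hpi)>0$. For $\rho>0$, the gains from $z(\rho)$ and $z(-\rho)$ over this payoff are
\[
E_+=(c_1-\lambda\alpha_0)(\Pi(\rho)-\hpi)+\lambda g,\qquad
E_-=(c_1-\lambda\alpha_1)(\Pi(-\rho)-\hpi)-\lambda g .
\]
For small $\lambda$, \eqref{E:flip} with $\theta=1$ gives
\[
\frac{\omega E_+}{c_1-\lambda\alpha_0}+\frac{E_-}{c_1-\lambda\alpha_1}\ge\lambda g\left(\frac{\omega}{c_1-\lambda\alpha_0}-\frac1{c_1-\lambda\alpha_1}\right)>0 .
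\]
So one of the two gains is positive.

\emph{Step 2: the designer's first-order condition.} Let $\rho^*>0$ be the largest value of $|\rho|$ on $\supp\tau$. By (V1), every $r\in\supp\sigma$ has $|r|\rho^*\ge t$, and in particular $|r|\ge t$. Put $\theta=t^{-1/2}$. One of $\Pi(\theta)$ and $\Pi(-\theta)$ is at least $F(\sqrt t)/2$, which tends to $\frac12$ as $t\to\infty$.

Take $z\in\supp\tau$ with responsiveness $\rho$, and let $\pi=\Pi(\rho)$. For large $t$, the deviations $z(\pm\theta)$ and $z(-\theta\rho)$ together with \eqref{E:flip} show that
\[
u_z(\pi)=U^*\ge\max\{u_1(\tfrac12),\,u_1(1-\omega\pi)\}-\delta .
\]
By \eqref{E:gap}, $\pi>\pi'$. At $\pi'$ the right side of \eqref{E:gap} is $u_1(\frac12)$, so $u_z(\pi)\ge u_z(\pi')+\delta$. Thus $u_z$ has slope at least $\delta$. Since $\pi>\hpi$, raising $x_0$ and $x_1$ equally would be profitable if it were feasible. Hence $z=z(\rho)$.

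Let $\Psi(\rho)=\rho\,\Pi'(\rho)=\int r\rho\,f(r\rho)\,d\sigma$. Differentiation under the integral is valid for $\rho\ne0$ because $kf(k)$ is bounded. The derivative of the payoff from $z(\rho)$ with respect to $\log|\rho|$ is
\[
(c_1-\lambda\alpha_s)\Psi(\rho)-\lambda g_s(\pi).
\]
At a best reply it is nonnegative, and it is zero if $|\rho|<2\phi-1$. We have $\delta\le c_1-\lambda\alpha_s\le c_1$ and $0<g_s(\pi')\le g_s(\pi)\le a$. So there are constants $0<h_1\le h_2$, independent of $t$, such that on $\supp\tau$
\begin{equation}\label{E:foc}
\Psi(\rho)\ge h_1|\rho|,\qquad\text{and}\qquad\Psi(\rho)\le h_2|\rho|\ \text{ if }|\rho|<\rho^* .
\end{equation}

\emph{Step 3: classifiers with strong incentives are close together.} From here on I use only \eqref{E:foc}, the absence of null classifiers and the voter's optimality. These are unchanged if the signs of all $r$ and $\rho$ are reversed, so assume that $+\rho^*$ occurs in $\supp\tau$. Since $\Psi(\rho^*)>0$, $\supp\sigma$ has a positive element. Let $r_+$ be the smallest one. Call a classifier in $\supp\tau$ \emph{strong} if $r_+|\rho|\ge3$. I claim that every strong classifier has
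\[
\theta_0\rho^*\le\rho\le\rho^*,\qquad\text{where }\theta_0=(h_1/h_2)^{1/3}.
\]

Write $x=|r|\rho^*$, and let
\[
n_+(x)=xf(x)=(1-\hpi)xe^{-x},\qquad n_-(x)=xf(-x)=2\hpi\,(x/L)(1+x/L)^{-3}.
\]
Then, for any $\theta\in(0,1]$,
\[
\Psi(\pm\theta\rho^*)=\int_{\pm r>0}n_+(\theta x)\,d\sigma-\int_{\pm r<0}n_-(\theta x)\,d\sigma .
\]
Suppose a strong classifier has $\rho=\theta\rho^*$ with $0<\theta<1$. The function $x^2n_+(x)$ decreases on $[3,\infty)$, and $x^2n_-(x)$ increases on $(0,\infty)$. Hence $\theta^2\Psi(\theta\rho^*)\ge\Psi(\rho^*)$, and \eqref{E:foc} gives $h_2\theta^3\ge h_1$.

Suppose instead that a strong classifier has $\rho=-\theta\rho^*$. Put $y=r_+\rho^*\ge\max\{t,3/\theta\}$ and $C=\frac12\omega\theta L(1+y/L)^3$. For all $x>0$ we have $1+x/L\le(1+y/L)(1+x/y)\le(1+y/L)e^{\theta x/3}$, so
\[
\frac{n_+(\theta x)}{n_-(x)}=\tfrac12\omega\theta L\,e^{-\theta x}(1+x/L)^3\le C .
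\]
For $x\ge y$,
\[
\frac{n_-(\theta x)}{n_+(x)}\ge\frac{2\theta e^x}{\omega L(1+x/L)^3}\ge C,
\]
because for large $t$ we have $4e^x\ge\omega^2x^4(1+x)^6\ge\omega^2L^2(1+x/L)^6$ whenever $x\ge t$. Therefore $\Psi(-\theta\rho^*)\le-C\Psi(\rho^*)<0$, contrary to \eqref{E:foc}. This proves the claim.

\emph{Step 4: the voter deviates.} Let $m$ be the $\tau$-probability of the strong classifiers. It is positive, because $r_+\rho^*\ge t>3$ and $\rho^*$ occurs in the support. Write $k=r_+\rho$. The right derivative of $W$ at $r_+$ is nonpositive, so $\int kv'(k)\,d\tau\le0$. By (V3), the strong classifiers contribute at least $-m$ to this integral. The others therefore contribute at most $m$ to it, and so at most $50m$ to $W(r_+)$. With (V2), this gives
\[
W(r_+)\le m(t+51).
\]
Now consider $r'=-L/(2\rho^*)$. All the resulting incentives lie in $[-L/2,L/2]$, where $v\ge0$, and those from strong classifiers are at most $-\theta_0L/2$. By (V2),
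\[
W(r')\ge m\,\hpi\,\theta_0\,t^2/28 .
\]
Since $\theta_0$ does not depend on $t$, we have $W(r')>W(r_+)$ for large $t$. This contradicts the optimality of $r_+$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Andreoni(1991)]{Andreoni91}
Andreoni, J. 1991. ``Reasonable Doubt and the Optimal Magnitude of Fines: Should the Penalty Fit the Crime?'' \emph{RAND Journal of Economics} 22:385--395.

\bibitem[Bagnoli and Bergstrom(2005)]{BB05}
Bagnoli, M., and T. Bergstrom. 2005. ``Log-Concave Probability and Its Applications.'' \emph{Economic Theory} 26:445--469.

\bibitem[Coate and Loury(1993)]{CL93}
Coate, S., and G. C. Loury. 1993. ``Will Affirmative-Action Policies Eliminate Negative Stereotypes?'' \emph{American Economic Review} 83:1220--1240.

\bibitem[Gans and Smart(1996)]{GS96}
Gans, J. S., and M. Smart. 1996. ``Majority Voting with Single-Crossing Preferences.'' \emph{Journal of Public Economics} 59:219--237.

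\bibitem[Glicksberg(1952)]{Glicksberg52}
Glicksberg, I. L. 1952. ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points.'' \emph{Proceedings of the American Mathematical Society} 3:170--174.

\bibitem[Jung et al.(2020)]{Jung20}
Jung, C., S. Kannan, C. Lee, M. Pai, A. Roth, and R. Vohra. 2020. ``Fair Prediction with Endogenous Behavior.'' \emph{Proceedings of the 21st ACM Conference on Economics and Computation}.

\bibitem[Khan et al.(2026)]{KPS26}
Khan, M. A., A. P. Pedersen, and M. B. Stinchcombe. 2026. ``All Games Have Equilibria.'' arXiv:2607.15452.

\bibitem[Meltzer and Richard(1981)]{MR81}
Meltzer, A. H., and S. F. Richard. 1981. ``A Rational Theory of the Size of Government.'' \emph{Journal of Political Economy} 89:914--927.

\bibitem[Myerson(1981)]{Myerson81}
Myerson, R. B. 1981. ``Optimal Auction Design.'' \emph{Mathematics of Operations Research} 6:58--73.

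\bibitem[Penn and Patty(2023)]{PP23}
Penn, E. M., and J. W. Patty. 2023. ``Algorithms, Incentives, and Democracy.'' arXiv:2307.02319.

\bibitem[Penn and Patty(2025)]{PP25}
Penn, E. M., and J. W. Patty. 2025. ``Classification Algorithms and Social Outcomes.'' \emph{American Journal of Political Science}.

\bibitem[Penn and Patty(2026a)]{PP26a}
Penn, E. M., and J. W. Patty. 2026a. ``Classification in Equilibrium: Structure of Optimal Decision Rules.'' arXiv:2612.00375.

\bibitem[Penn and Patty(2026b)]{PP26b}
Penn, E. M., and J. W. Patty. 2026b. ``Revisiting Fairness Impossibility with Endogenous Behavior.'' arXiv:2604.06378.

\bibitem[Rothstein(1991)]{Rothstein91}
Rothstein, P. 1991. ``Representative Voter Theorems.'' \emph{Public Choice} 72:193--212.

\bibitem[Wald(1945)]{Wald45}
Wald, A. 1945. ``Generalization of a Theorem by v. Neumann Concerning Zero Sum Two Person Games.'' \emph{Annals of Mathematics} 46:281--286.

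\end{thebibliography}
\end{document}
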